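# Exact conservation laws and consensus times for voter-like models on directed networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the conserved quantity and the consensus time of voter-like dynamics on sparse random directed networks, without the heterogeneous mean field assumption. We allow degree-degree correlations, degree-dependent copying rates, and degrees growing as a small power of the size. The mean field weights turn out to be exact for the voter model under node and link update. For the invasion process they are wrong even on uncorrelated networks, and we derive the correct ones. We prove that the conserved quantity follows a Wright-Fisher diffusion and obtain the consensus time with its prefactor. On scale-free networks with out-degree exponent $\gamma$ and minimal in-degree $d$, the conserved quantity of the invasion process condenses on the nodes of in-degree $d$ when $\gamma\le 2+1/d$. For $d\ge2$ the consensus time then becomes superlinear, with a second transition at $\gamma=2+1/(2d-1)$.

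## I. Introduction

In voter-like models, nodes copy the binary states of their neighbors until one state prevails. A weighted magnetization is conserved on average, and its initial value is the probability of ending in state one. On undirected networks the weights are known exactly for the voter model under node update (VM), under link update (LU), and for the invasion process (IP). They are proportional to $k$, $1$ and $1/k$, respectively [1,2].

On directed networks the weights depend on the whole graph. Serrano, Klemm, Vazquez, Eguíluz and San Miguel [3] studied them in the heterogeneous mean field approximation. They found eigenvector equations for correlated networks, and the weights $k_{\rm out}$, $k_{\rm out}/k_{\rm in}$ and $1/k_{\rm in}$ for uncorrelated ones. They left open the effect of correlations, the diffusive regime and the scaling of consensus times. Masuda and Ohtsuki [4] obtained the same three approximations, and observed numerically that the last one is poor on scale-free networks.

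Rigorous work has concentrated on the VM. On uncorrelated networks its weights were characterized by Bordenave, Caputo and Salez [5], and studied for heavy-tailed degrees in Ref. [6]. The closest result to ours is that of Avena, Capannoli, Hazra and Quattropani [7]. They obtained the exact consensus time of the VM on uncorrelated networks with bounded degrees, when every node has at least two neighbors to copy. An extension to Pareto degrees was proposed and tested numerically in Ref. [8]. General criteria reducing consensus to the meeting of two random walks are given in Refs. [9,10]. To our knowledge, the exact weights for the IP were not known, nor were the exact consensus times for LU, for the IP, or in the presence of correlations.

In this paper we treat all these cases together. In Sec. II we derive the conservation law, and in Sec. III the diffusive regime and the consensus time. In Sec. IV we specialize to the VM and LU. In Sec. V we correct the law for the IP and find its transitions on scale-free networks. We conclude in Sec. VI.

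## II. Voter-like models on directed networks

### A. Directed networks

The network has $N$ nodes, of which $NP(\mathbf k)$ belong to the degree class $\mathbf k=(k_{\rm in},k_{\rm out})$. There are $NP(\mathbf k)k_{\rm in}P_{\rm in}(\mathbf k'|\mathbf k)$ links from class $\mathbf k'$ to class $\mathbf k$. Stubs are matched uniformly subject to these counts, with loops and multiple links allowed.

Equivalently, the network is built in two stages. The in-stubs of each class first receive, in random order, *labels* giving the classes of their sources. The in-stubs labeled $\mathbf k'$ are then matched uniformly to the out-stubs of class $\mathbf k'$. By an *uncorrelated* network we mean the configuration model. There the labels are shuffled over all in-stubs, and $P_{\rm in}(\mathbf k'|\mathbf k)=k'_{\rm out}P(\mathbf k')/\langle k\rangle$.

Node $u$ has a state $s_u\in\{0,1\}$, and $m_{\mathbf k}$ is the density of ones in class $\mathbf k$. Along each link from class $\mathbf k'$ to class $\mathbf k$, the target copies the source at rate $r(\mathbf k,\mathbf k')$. The three standard dynamics are

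$$r_{\rm VM}=1/k_{\rm in},\qquad r_{\rm LU}=1,\qquad r_{\rm IP}=1/k'_{\rm out}.$$

All parameters may depend on $N$. Call a node *branching* if $k_{\rm in}\ge2$. We assume that there is an integer $\Delta$ with $\ln N\le\Delta\le N^\kappa$, where $\kappa>0$ is a small absolute constant, such that:

* **(A1)** Degrees lie in $[1,\Delta]$, rates lie in $[1/\Delta,1]$, and the nonzero values of $P$ and $P_{\rm in}$ are at least $1/\Delta$.
* **(A2)** Every non-branching class receives links from some branching class.
* **(A3)** Any two rows of $K^\Delta$, with $K$ defined in Eq. (2), are at total variation distance at most $1/2$.

Condition (A3) holds for any fixed ensemble with a primitive matrix $P_{\rm in}$. For uncorrelated networks it follows from (A1), which gives $K\ge P_{\rm in}/\Delta$ entrywise.

We write $\tilde O(x)$ for a quantity bounded by $\Delta^Cx$, with $C$ an absolute constant. Only finitely many such constants occur, and $\kappa$ is chosen small in terms of them. A quantity is *negligible* if it is smaller than every fixed power of $1/N$.

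A cycle of non-branching nodes is *closed*: it receives no outside influence. A strongly connected network has no closed cycle. We say that a statement holds *with high probability* (w.h.p.) if, for large $N$, the probability that there is no closed cycle and the statement fails is at most $N^{-1/3}$.

Closed cycles cannot occur when all nodes are branching. In the configuration model they are absent with probability $R/E$, where $E$ counts all out-stubs and $R$ those of branching nodes. This follows by induction on merging a non-branching node of out-degree $j$ into its source, since
$$\frac{E-R-j}{E}\,\frac{R}{E-1}+\frac RE\,\frac{R+j-1}{E-1}=\frac RE.$$

### B. From microscopic dynamics to a chain on degree classes

Tracing the state of a node backward in time gives a random walk that crosses each incoming link at its copying rate. Different walkers are independent until they meet, and then they coalesce [11].

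Let $T_u\in[1/\Delta,\Delta]$ be the total rate of the links entering $u$, called its temperature in Ref. [12]. Let $J(u,v)$ be the probability that a walker leaving $u$ goes to $v$. If $J$ has a unique stationary law $h$, the stationary law of the walk is

$$\pi_u=\frac{h_u}{T_uZ_N},\qquad Z_N=\sum_u\frac{h_u}{T_u}.\tag{1}$$

The sum $\omega=\sum_u\pi_us_u$ is then a martingale, and the probability $P_1$ of ending in state one equals $\omega(0)$ [4,10].

To compute $\omega$ we use a random tree. In it, a node of class $\mathbf k$ has $k_{\rm in}$ in-neighbors whose classes $\mathbf k_i$ are drawn independently from $P_{\rm in}(\cdot|\mathbf k)$. Put $T=\sum_ir(\mathbf k,\mathbf k_i)$ and $p_i=r(\mathbf k,\mathbf k_i)/T$, and define

$$K(\mathbf k,\mathbf k')=\mathbb E\sum_ip_i\,\delta_{\mathbf k_i,\mathbf k'},\qquad K_2(\mathbf k,\mathbf k')=\mathbb E\sum_ip_i^2\,\delta_{\mathbf k_i,\mathbf k'},\qquad z(\mathbf k)=\mathbb E\,\frac1T.\tag{2}$$

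The matrix $K$ describes one step of one walker. The matrix $K_2$ describes two walkers choosing the same link. Let $\eta$ be the stationary law of $K$, and let $Z=\sum_{\mathbf k}\eta(\mathbf k)z(\mathbf k)$.

**Result 1.** *Assume (A1)–(A3), and fix any initial configuration independently of the wiring. Then w.h.p. $\pi$ is unique and*

$$P_1=\omega(0)=\sum_{\mathbf k}\varphi_{\mathbf k}\,m_{\mathbf k}(0)+O(N^{-1/5}),\qquad \varphi_{\mathbf k}=\frac{\eta(\mathbf k)z(\mathbf k)}{Z}.\tag{3}$$

We prove this in the next two subsections.

### C. Two walkers on the random network

At a branching node every $p_i$ lies in $[\Delta^{-2},1-\Delta^{-2}]$. By (A2), the row sums of $K_2^2$ are therefore at most $1-\Delta^{-3}$. Hence $K_2^n$ is negligible for $n\ge\Delta^5$, and the row vectors

$$b(\mathbf k)=\frac{\eta(\mathbf k)^2}{P(\mathbf k)}\Big(1-\frac1{k_{\rm out}}\Big),\qquad \sigma=b\,(I-K_2)^{-1}\tag{4}$$

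have total mass $\tilde O(1)$.

A *probe* is a randomized procedure that starts at a node, follows $\tilde O(1)$ links upstream, and returns a number in $[0,\Delta]$. Let $F(u)$ be its mean output from $u$ on a given network. Let $\bar F(\mathbf k)$ be its mean output on the random tree with root class $\mathbf k$. One probe we need is $F_0$, which returns $0$ on closed cycles of length at most $\ell=4\Delta^{10}$ and $1$ elsewhere.

Run two chains $X,X'$ with matrix $J$ for $\ell$ steps, independently given the network. Let $U$ be the output of a probe started at $X_\ell$ if $X_\ell=X'_\ell$, and let $U=0$ otherwise.

**Lemma.** *Averaging also over the network,*

$$\mathbb E\,U=\frac1N\sum_{\mathbf k}\sigma(\mathbf k)\bar F(\mathbf k)+\tilde O(N^{-2})\tag{5}$$

*in each of the following cases:*

*(a) $X_0$ and $X'_0$ are independent and uniform. The formula then also holds conditionally on any earlier exploration of $\tilde O(1)$ steps.*

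*(b) $X_0=X_0'$ is uniform and the probe is $F_0$.*

*Proof.* As in Ref. [5], we generate the network along with the walks, running first $X$, then $X'$, then the probe. The labels at a node are drawn when first needed, and an in-stub is matched when first used. A *collision* occurs when a newly matched link, or a newly sampled starting point, leads to a node already visited.

By (A1), each label has law $P_{\rm in}$ up to a factor $1+\tilde O(1/N)$, and each step collides with conditional probability $\tilde O(1/N)$. A history without collisions thus has the same probability as on the tree, up to a factor $1+\tilde O(1/N)$. Two or more collisions have probability $\tilde O(N^{-2})$, and we discard such histories.

(a) To end at $X_\ell$, the walker $X'$ must collide. So $X$ is a self-avoiding path through new nodes, and the only collision puts $X'$ on this path, say on $X_{i}$ at step $j$. If $X'$ leaves the path or passes its end, it cannot return. Hence $i=j$, and $X'$ follows the links of $X$ from then on. The probe has no collision, so it sees the random tree.

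For $j\ge1$, exactly one out-stub of $X_j$ is already used. If $X_j$ has class $\mathbf k$, a new link labeled $\mathbf k$ therefore hits it with probability $(k_{\rm out}-1)/[k_{\rm out}NP(\mathbf k)]$, up to a factor $1+\tilde O(1/N)$. Up to such a factor, the contribution of $j$ is

$$\frac1N\sum_{\mathbf k}\mu_j(\mathbf k)^2\,\frac{1-1/k_{\rm out}}{P(\mathbf k)}\,\big(K_2^{\ell-j}\bar F\big)(\mathbf k),\qquad \mu_j=PK^j.\tag{6}$$

The terms with $j<\ell/2$, including $j=0$, are negligible because of the factor $K_2^{\ell-j}$. For $j\ge\ell/2$, the difference $\mu_j-\eta$ is negligible by (A3). Summing over $j$ gives Eq. (5).

(b) We first show that histories in which both walkers use the same sequence of links contribute negligibly. Suppose that $X$ visits more than $\Delta^6$ distinct nodes before step $\ell-1$. Each new node is either branching, or is followed by a branching node with conditional probability at least $1/(2\Delta)$. Except with negligible probability, $X$ then makes at least $\Delta^4$ visits to branching nodes.

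Suppose instead that $X$ visits at most $\Delta^6$ distinct nodes and makes fewer than $\Delta^4$ visits to branching nodes. Then it has a run of more than $\Delta^6$ non-branching nodes. It is therefore caught in a closed cycle, and $U=0$.

Finally, if $X$ makes at least $\Delta^4$ visits to branching nodes, $X'$ copies all its choices with probability at most $(1-\Delta^{-2})^{\Delta^4}$. This is negligible.

Now let the two sequences of links differ, with $X_\ell=X'_\ell$. The collision cannot belong to $X$. If it did, $X'$ would be confined to the links of $X$. These form a path leading to a cycle, possibly with a path leaving it, and in such a graph a walk from $X_0$ is determined by its length and endpoint.

So $X$ is self-avoiding. The walker $X'$ follows it for $n$ steps, takes another link, and lands on some $X_i$ at a step $j>n$. If $i\le n$, it cannot reach $X_\ell$ in time. If $i>n$, then $i=j$ as in (a).

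The terms with $n>\ell/4$ or $j<\ell/2$ contain at least $\ell/4$ factors $K_2$ and are negligible. In the remaining terms the two classes evolve independently under $K$ for at least $\ell/4-1$ steps. At step $j$ their law is thus $\eta\otimes\eta$, up to a negligible error. The probabilities of splitting at the various $n\le\ell/4$ sum to one, up to a negligible error. We recover Eq. (6) with $\mu_j=\eta$, and hence Eq. (5). ∎

### D. Conserved quantity on directed networks with degree-degree correlations

The agreement between cases (a) and (b) forces the walk to forget its starting point. The argument is a short form of the trace method, used for directed networks in Ref. [13].

Let $\|\cdot\|$ be the Euclidean norm. Put $B(u,v)=J^\ell(u,v)F_0(v)$, and let $\bar B$ be the average of the rows of $B$. By the Lemma,

$$\mathbb E\sum_u\|B(u,\cdot)-\bar B\|^2=N\big(\mathbb E\,U_{\rm (b)}-\mathbb E\,U_{\rm (a)}\big)=\tilde O(1/N).$$

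By Markov's inequality, the sum is at most $N^{-1/2}$ except with probability $\tilde O(N^{-1/2})$. Without closed cycles $B=J^\ell$. The Cauchy-Schwarz inequality then gives, w.h.p.,

$$\|\nu J^\ell\|\le N^{-1/4}\|\nu\|\qquad\text{for every }\nu\text{ with }\sum_u\nu_u=0.\tag{7}$$

In particular $h$ is unique. Let $g$ be the law of $X_\ell$ from a uniform start, given the network. Applying Eq. (7) to $h$ minus the uniform law gives

$$\|h-g\|\le N^{-1/4}\|h\|.\tag{8}$$

The sum $\sum_ug_u^2F(u)$ is the mean of $U_{\rm (a)}$ given the network. Its second moment is obtained by performing the experiment twice on the same network. The conditional form of case (a) shows that its variance is $\tilde O(N^{-3})$.

Taking $F=1$ in Chebyshev's inequality and using Eq. (8), we get $\|h\|^2=\tilde O(1/N)$ w.h.p. The same two facts then give, for any given probe and w.h.p.,

$$N\sum_uh_u^2F(u)=\sum_{\mathbf k}\sigma(\mathbf k)\bar F(\mathbf k)+\tilde O(N^{-1/4}).\tag{9}$$

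Since $N\|g\|^2\ge1$ always, the Lemma also gives $\sum_{\mathbf k}\sigma(\mathbf k)\ge1-o(1)$.

Now consider a single walk from a uniform start, conditionally on any earlier exploration of $\tilde O(1)$ steps. Up to $\tilde O(1/N)$ in total variation, its endpoint has a class of law $\eta$, is uniform in that class, and has fresh labels. Thus $\sum_ug_us_u/T_u$ has mean $\sum_{\mathbf k}\eta(\mathbf k)z(\mathbf k)m_{\mathbf k}+\tilde O(1/N)$. Two successive walks show that its variance is $\tilde O(1/N)$. By Eq. (8), $\sum_u|h_u-g_u|=\tilde O(N^{-1/4})$, so w.h.p.

$$\sum_u\frac{h_us_u}{T_u}=\sum_{\mathbf k}\eta(\mathbf k)z(\mathbf k)m_{\mathbf k}+\tilde O(N^{-1/4}).\tag{10}$$

The case $s\equiv1$ gives $Z_N=Z+\tilde O(N^{-1/4})$. Since $Z\ge1/\Delta$, dividing proves Result 1.

## III. Diffusive regime and consensus time

Start two independent continuous-time walkers at the root of the random tree. Let $e$ be the probability, given the tree, that they never meet again after the first jump. With $T$ the temperature of the root and $\mathbf k$ its class, define

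$$\chi(\mathbf k)=\mathbb E\,\frac eT,\qquad \tau=\frac{NZ^2}{2\,b\,(I-K_2)^{-1}\chi}.\tag{11}$$

These quantities depend only on $P$, $P_{\rm in}$ and $r$.

**Result 2.** *Assume (A1)–(A3), and let the initial states be independent with mean $x\in(0,1)$. There is a set of networks, to which the random network belongs w.h.p., such that the following holds along any sequence from it. The process $\omega(t\tau)$ converges in law to the Wright-Fisher diffusion*
$$dY=\sqrt{Y(1-Y)}\,dW,\qquad Y_0=x.$$
*The consensus time $\tau_c$, divided by $\tau$, converges in law and in mean to the absorption time of $Y$. In particular,*

$$\mathbb E\,\tau_c=-(2+o(1))\,\tau\,[x\ln x+(1-x)\ln(1-x)].\tag{12}$$

We first note that $\chi\ge\Delta^{-5}$. At a branching root, the walkers choose different links with probability at least $\Delta^{-2}$. At a non-branching root, the in-neighbor is branching with probability at least $1/\Delta$. The first walker leaves that node before the second leaves the root with probability at least $1/\Delta$, and their choices there differ with probability at least $\Delta^{-2}$. It follows that both $\tau/N$ and $N/\tau$ are $\tilde O(1)$.

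In the rest of this section the network is fixed and satisfies Eqs. (7)–(10).

### A. Relaxation

By Eq. (7), two jump chains from any two nodes can be coupled to agree from step $3\ell$ onward, with probability $1-o(1)$. With probability at least $0.9$, both continuous-time walks make that step before time $L=60\ell\Delta$.

An exponential variable of rate $T\le\Delta$ is the sum of one of rate $\Delta$ and an independent nonnegative remainder. The next $n$ holding times along the common path therefore contain an independent Gamma variable, whose density is unimodal and at most $\Delta/\sqrt n$. For $n=(10L\Delta)^2$, a shift by at most $L$ changes its law by at most $0.1$ in total variation.

The two walks can thus be made to reach the same node at the same time, before a time $\tilde O(1)$, with probability at least $1/2$. Iterating, we find a deterministic time $t_0=\tilde O(1)$ at which the walk is within $N^{-10}$ of $\pi$ from every start. We take $t_0\ge\Delta^8$. By duality, the mean of every $m_{\mathbf k}(t)$ is within $N^{-10}$ of $\omega(0)$ for $t\ge t_0$.

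### B. Meeting time

Let $\Theta$ be the meeting time of two independent walkers, and let $\Pr_\pi$ refer to independent stationary starts. Decomposing according to the last time the walkers separate gives an identity also used in Ref. [10]:

$$\Pr{}_\pi(\Theta\le t)=\|\pi\|^2+\int_0^t\lambda(t')\,dt',\qquad \lambda(t)=\frac2{Z_N^2}\sum_{u,v}\frac{h_u^2}{T_u}J(u,v)\Pr{}_{u,v}(\Theta>t).\tag{13}$$

The function $\lambda$ is nonincreasing. Both $\lambda(0)$ and $\|\pi\|^2$ are $\tilde O(1/N)$.

To find $\lambda(t_0)$, apply Eq. (9) to the following probe. It starts one walker at $u$ and another one a $J$-step away, and returns $1/T_u$ if they do not meet by time $t_0$. Stopping it after $6\Delta t_0$ jumps has a negligible effect.

On the tree, each walker has made at least $\Delta^5$ jumps by time $t_0$, except with negligible probability. A later meeting then requires their first $\Delta^5$ links to agree, which also has negligible probability. Hence $\bar F=\chi$ up to a negligible error, and $\lambda(t_0)=(1+o(1))/\tau$.

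Put $t_1=\sqrt N$. After time $t_0$ the walkers are almost stationary, so

$$\lambda(t_0)-\lambda(t_1)\le\lambda(0)\big[\Pr{}_\pi(\Theta\le t_1)+2N^{-10}\big]=\tilde O(N^{-3/2}).$$

Equation (13) now yields

$$\epsilon:=\Pr{}_\pi(\Theta\le t_1)=(1+o(1))\,t_1/\tau.\tag{14}$$

Divide time into rounds, each made of a gap of length $t_0$ and a window of length $t_1$. Whatever the past, the walkers meet in the next window with probability $\epsilon+O(N^{-10})$. This gives $\mathbb E\,\Theta\le(1+o(1))\tau$.

Under $\Pr_\pi$, a meeting in any of the first $\tilde O(\sqrt N)$ gaps has probability $\tilde O(N^{-1/2})$. So $\Theta/\tau$ is asymptotically exponential with mean one, and $\mathbb E_\pi\Theta=(1+o(1))\tau$.

We now use Theorem 2.2(i) of Chen, Choi and Cox [10]. It applies to irreducible rate matrices for which $\|\pi\|^2\to0$ and the mixing time is $o(\mathbb E_\pi\Theta)$. For independent initial states of mean $x$, it states that $\omega(t\,\mathbb E_\pi\Theta)$ converges in law to $Y$ in the Skorokhod topology. We apply it on the support of $\pi$, where the dynamics is autonomous and the walk is irreducible. This proves the first claim of Result 2.

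### C. Consensus

Start coalescing walkers from all nodes, and let $C_j$ be the time until at most $j$ remain. Following the strategy of Refs. [9,14], we show that

$$\mathbb E\,C_j=O(\tau/j)+o(\tau).\tag{15}$$

We first bound triple meetings. Let $X,X',X''$ be independent stationary walkers in a window of length $t_1$. Let $\psi(X)$ be the probability, given $X$, that $X''$ meets $X$, so that $\mathbb E\psi=\epsilon$.

Suppose that $X$ and $X'$ first meet at a time $\Theta\le t_1$. Given their paths up to $\Theta$, let $\zeta$ be the probability that $X$ meets $X''$ during $[\Theta,t_1]$. The continuations of $X$ and $X'$ are independent and identically distributed, so the conditional mean of $\psi(X)\psi(X')$ is at least $\zeta^2$. By Cauchy-Schwarz,

$$\mathbb E[\zeta;\Theta\le t_1]\le\epsilon^{1/2}\big(\mathbb E\,\psi(X)\psi(X')\big)^{1/2}=\epsilon^{3/2}.$$

By symmetry, $X$ meets both other walkers with probability at most $2\epsilon^{3/2}$.

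Now take $i$ stationary walkers, with $2\le i\le G=\lfloor\epsilon^{-1/2}\rfloor$, and let $V$ count the pairs that meet in the window. Then $\mathbb EV=\binom i2\epsilon$, and

$$\mathbb EV^2\le\mathbb EV+(\mathbb EV)^2+2i(i-1)(i-2)\epsilon^{3/2}\le6\,\mathbb EV.$$

By the second moment inequality, any $i$ coalescing walkers lose a member in one round with probability at least $i^2\epsilon/25$, wherever they start. Passing from $i$ to $i-1$ walkers therefore takes mean time $O(\tau/i^2)$.

If more than $G$ walkers are present, split them into groups of size $G$. Each round then removes on average a fraction at least $c/G$ of them, for some constant $c>0$. Reaching $G$ walkers takes mean time $O(t_1G\ln N)=o(\tau)$. This proves Eq. (15).

Consensus forces $\omega\in\{0,1\}$, so $\liminf\Pr(\tau_c>t\tau)\ge\Pr(0<Y_t<1)$. For the converse, trace all nodes back from time $(t+\delta)\tau+t_0$ to time $t\tau$. Unless $C_j>\delta\tau$, there are at most $j$ ancestors, each with law within $N^{-10}$ of $\pi$. Hence, for every $\alpha>0$,

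$$\Pr\big(\tau_c>(t+\delta)\tau+t_0\big)\le\Pr\big(\alpha\le\omega(t\tau)\le1-\alpha\big)+\Pr(C_j>\delta\tau)+j(\alpha+N^{-10}).$$

Letting $N\to\infty$, $\alpha\to0$, $j\to\infty$ and $\delta\to0$, in this order, proves convergence in law.

Finally, $\Pr(\tau_c>2n\,\mathbb EC_1)\le\Pr(C_1>2n\,\mathbb EC_1)\le2^{-n}$ by the Markov property. With Eq. (15), this gives convergence of the means. The mean absorption time of $Y$ is $-2[x\ln x+(1-x)\ln(1-x)]$, which completes the proof of Result 2.

## IV. Voter model under node and link update

For the VM and LU the rate does not depend on the source. Then $p_i=1/k_{\rm in}$, so

$$K=P_{\rm in},\qquad K_2(\mathbf k,\mathbf k')=P_{\rm in}(\mathbf k'|\mathbf k)/k_{\rm in}.$$

Result 1 gives $\varphi=\eta$ for the VM and $\varphi\propto\eta/k_{\rm in}$ for LU, where $\eta=\eta P_{\rm in}$. These are the eigenvector equations of Ref. [3]. They are therefore exact in the thermodynamic limit, on a single typical network and with correlations.

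For the VM the consensus time has a closed form. Both walkers jump at rate one, so the difference of their depths in the tree is a simple random walk started at $1$. The probability $c_n$ that it first vanishes with both walkers at depth $n$ has generating function $\sum_nc_ny^n=1-\sqrt{1-y}$.

The walkers meet again exactly when they have chosen the same links up to that depth. Hence $\chi=\mathbf 1-\sum_nc_nK_2^n\mathbf 1=(I-K_2)^{1/2}\mathbf 1$, and

$$\tau_{\rm VM}=\frac N{2\,b\,(I-K_2)^{-1/2}\,\mathbf 1}.\tag{16}$$

Without correlations, $K_2$ has rank one with eigenvalue $\rho=\langle k_{\rm out}/k_{\rm in}\rangle/\langle k\rangle$. Equation (16) becomes

$$\frac N{2\tau_{\rm VM}}=\frac1{\langle k\rangle^2}\Big\langle k_{\rm out}(k_{\rm out}-1)\Big[1+\frac{(1-\rho)^{-1/2}-1}{\rho\,k_{\rm in}}\Big]\Big\rangle.$$

With bounded degrees and $k_{\rm in}\ge2$, this is the case solved in Ref. [7].

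## V. Invasion process

For the IP the temperature $T=\sum_i1/k_{i,\rm out}$ fluctuates within a degree class. The mean field equation of Ref. [3] is what Eqs. (2) and (3) become when $T$ is replaced by its mean. On a sparse network these fluctuations persist as $N\to\infty$, and they change the conservation law.

### A. Uncorrelated networks

Let $\Lambda(y)=\langle k_{\rm out}e^{-y/k_{\rm out}}\rangle/\langle k\rangle$. Writing $1/T=\int_0^\infty e^{-yT}dy$ in Eq. (2) gives

$$K(\mathbf k,\mathbf k')=\frac{k_{\rm in}P(\mathbf k')}{\langle k\rangle}\int_0^\infty e^{-y/k'_{\rm out}}\Lambda(y)^{k_{\rm in}-1}dy,\qquad z(k_{\rm in})=\int_0^\infty\Lambda(y)^{k_{\rm in}}dy.$$

The exact weights are therefore

$$\varphi_{\mathbf k}\propto P(\mathbf k)\,f(k_{\rm out})\,z(k_{\rm in}),\qquad f(j)=\int_0^\infty e^{-y/j}\sum_{\mathbf k}\eta(\mathbf k)\,k_{\rm in}\Lambda(y)^{k_{\rm in}-1}dy.\tag{17}$$

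If the in- and out-degree of a node are independent, $\eta$ and $P$ have the same in-degree marginal. We may then replace $\eta$ by $P$ in the last sum, and Eq. (17) is explicit.

Unless all out-degrees are equal, both factors differ from the mean field law $1/k_{\rm in}$. The function $f$ is strictly increasing, so the out-degree matters. The product $k_{\rm in}z(k_{\rm in})$ is the expected inverse of a sample mean of size $k_{\rm in}$. By Jensen's inequality it is strictly decreasing.

As an example, let every node have in-degree $2$, and let half of the nodes have out-degree $1$ and half out-degree $3$. Start with the latter half in state one. Mean field theory predicts $P_1=1/2$. A link comes from a node of out-degree $3$ with probability $3/4$, so Eq. (3) gives

$$P_1\to\Big(\frac34\Big)^2+2\cdot\frac34\cdot\frac14\cdot\frac{1/3}{1+1/3}=\frac{21}{32}.$$

By Sec. III A, the mean of the quantity predicted to be conserved drifts from $1/2$ to $21/32$.

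### B. Scale-free networks

Consider an uncorrelated network with

$$P(\mathbf k)\asymp k_{\rm out}^{-\gamma},\qquad d\le k_{\rm in}\le D,\qquad 1\le k_{\rm out}\le k_c.$$

Here $1\le d<D$ and $\gamma>2$ are fixed, and $\asymp$ denotes equality up to constant factors. The cutoff satisfies $k_c\to\infty$ and $k_c\le N^{\kappa/(2\gamma)}$, so (A1)–(A3) hold. Put

$$a=\gamma-2,\qquad S_j(n)=\sum_{i=1}^ni^{-ja}.$$

**Result 3.** *For the IP on these networks,*

$$\varphi_{\mathbf k}\asymp P(\mathbf k)\,S_{d-1}(k_{\rm out})\,\frac{S_{k_{\rm in}}(k_c)}{S_d(k_c)},\qquad \tau\asymp N\,\frac{S_d(k_c)}{S_{2d-1}(k_c)}.\tag{18}$$

*In particular, the total weight of the nodes of in-degree $d$ tends to one if and only if $\gamma\le2+1/d$.*

*Proof.* The source of a link has out-degree at least $i$ with probability $O(i^{-a})$. This order is attained for $i\le k_c/2$. Since in-degrees are bounded, $1/T$ is comparable to the smallest out-degree among the in-neighbors. Summing the tail probabilities of this minimum gives

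$$z(\mathbf k)\asymp S_{k_{\rm in}}(k_c).$$

Similarly, a given link whose source has out-degree $j$ is chosen with mean probability $\asymp S_{k_{\rm in}-1}(j)/j$. Hence $K(\mathbf k,\mathbf k')\asymp P(\mathbf k')S_{k_{\rm in}-1}(k'_{\rm out})$.

Since $S_j\ge1$, the law $\eta$ gives mass bounded below to each in-degree. The largest of the sums $S_{k_{\rm in}-1}$ is $S_{d-1}$, so

$$\eta(\mathbf k)\asymp P(\mathbf k)S_{d-1}(k_{\rm out}),\qquad Z\asymp S_d(k_c).$$

This proves the first part of Eq. (18). The classes with $k_{\rm in}>d$ have total weight $\asymp S_{d+1}(k_c)/S_d(k_c)$. This ratio tends to zero exactly when $da\le1$.

For the time scale, condition on the out-degrees of the in-neighbors of the root and on the first jump. With probability bounded below, the node reached has $D$ in-neighbors, all of out-degree one. Its temperature is then $D$, which is at least that of the root. The first walker leaves it before the second leaves the root with probability at least $1/2$. Their choices there differ with probability at least $1/2$. Therefore $\chi\asymp z$.

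The same event shows that the row sums of $K_2^2$ are bounded away from one. Hence $\sum\sigma\asymp\sum b$, and

$$\sum_{\mathbf k}b(\mathbf k)\asymp\sum_{j=2}^{k_c}j^{-\gamma}S_{d-1}(j)^2\asymp S_{2d-1}(k_c).$$

The last step uses $S_{d-1}(j)\asymp j^{1-(d-1)a}$ when $(d-1)a<1$. Otherwise both sides are of order one.

Finally, $\sigma\ge b$, and the classes with $k_{\rm in}=d$ carry a fixed fraction of $\sum b$. So $\sum\sigma\chi\asymp S_{2d-1}(k_c)S_d(k_c)$, and Eq. (11) gives the second part of Eq. (18). ∎

The condensation has a simple origin. Hubs rarely use any particular link, so a node that listens only to hubs is rarely updated. A node of in-degree $d$ needs only $d$ hubs for this, and its mean waiting time diverges when $da\le1$. If exactly these nodes start in state one, then $P_1\to1$, however small their fixed share of the network.

For $d\ge2$, Eq. (18) gives three regimes and two marginal cases:

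$$\frac{\tau_{\rm IP}}N\asymp\begin{cases}1,&\gamma>2+\frac1d,\\[2pt] \ln k_c,&\gamma=2+\frac1d,\\[2pt] k_c^{\,1-d(\gamma-2)},&2+\frac1{2d-1}<\gamma<2+\frac1d,\\[2pt] k_c^{\,(d-1)/(2d-1)}/\ln k_c,&\gamma=2+\frac1{2d-1},\\[2pt] k_c^{\,(d-1)(\gamma-2)},&2<\gamma<2+\frac1{2d-1}.\end{cases}\tag{19}$$

Below the first transition, walkers are trapped at rarely updated nodes, which delays their meeting. Below the second, they are also funneled through hubs, which partly offsets the delay. For $d=1$ the two effects cancel, and $\tau\asymp N$ even though the weight condenses for $\gamma\le3$.

For the VM and LU on the same networks, the same escape argument gives $\chi\asymp z\asymp1$, while $\sum b\asymp S_1(k_c)$. Table I collects the results.

**Table I.** Conserved weights and consensus times.

| Dynamics | Mean field class weights | Weight per node, uncorrelated | $\tau/N$, scale-free |
|---|---|---|---|
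| VM | exact | $k_{\rm out}$ | $1/S_1(k_c)$ |
| LU | exact | $k_{\rm out}/k_{\rm in}$ | $1/S_1(k_c)$ |
| IP | not exact | $f(k_{\rm out})\,z(k_{\rm in})$ | $S_d(k_c)/S_{2d-1}(k_c)$ |

## VI. Conclusions

We have obtained the exit probability, the diffusive limit and the consensus time of voter-like models on sparse directed networks with degree-degree correlations. The heterogeneous mean field weights are exact when the copying rate depends only on the receiving node. They fail for the invasion process, because the update rate of a node depends on the degrees of its few sources. On scale-free networks the failure is qualitative. The conserved weight can condense, and the hubs that accelerate the voter model can slow down the invasion process.

Our proofs require the largest degree to be at most a small power of $N$. With the natural cutoff $k_c\sim N^{1/(\gamma-1)}$, a few exceptional nodes may dominate the sums, and Eq. (19) need not hold. We have also excluded peripheral input components and correlations that make the class chain mix slowly. These cases remain open.
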